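\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\normalfont(\Alph*)},ref=(\Alph*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hausdim}{\dim_{\mathbf{H}}}

\title{Large Sets Avoid Only Linear Scale Invariant Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sets of full Hausdorff dimension in $\RR^d$ can avoid any countable family of linear equations. We prove a converse for all Borel point configurations that are invariant under translations and dilations, with no regularity assumed. Such a configuration is avoided by sets of positive $\psi$-Hausdorff measure, for every dimension function with $\psi(t)/t^d\to\infty$, if and only if countably many hyperplanes cover it. If the configuration supports a measure giving polynomially small mass to thin slabs, then it occurs in every Borel set of dimension larger than some $s<d$, and the polynomial rate cannot be relaxed. For semialgebraic and real analytic configurations, it follows that a dimensional threshold below $d$ exists exactly when the configuration is not linear. For instance, each finite set has a M\"obius image inside every Borel set of nearly full dimension. We also determine the analytic normed planes in which sets of full dimension must contain an equilateral triangle.
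\end{abstract}

\section{Introduction}

This paper concerns the following question:
\begin{center}
\emph{Which patterns must occur in every sufficiently large fractal?}
\end{center}
Here are two test cases.
\begin{itemize}
\item Must a compact set $X\subset\RR$ of Hausdorff dimension one contain a translate of a ten term geometric progression? If the ratio is fixed in advance, it need not.
\item Must a compact set $X\subset\RR^2$ of Hausdorff dimension two contain a triangle which is equilateral in the $\ell^4$ norm? For the Euclidean norm, it need not.
\end{itemize}

Denson's thesis \cite{Denson} builds large sets avoiding very general, possibly rough, configurations. Its introduction points out the basic gap in the theory. For most configurations we do not know the dimension above which they are forced to appear, and we do not even know if any dimension below that of the ambient space forces them. Pramanik's recent lectures \cite{Bright} start from the same problem. The known positive results each treat one special family of smooth patterns.

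We settle the existence problem for \emph{scale invariant} configurations, those preserved by translations and dilations. This class includes every pattern defined by the shape of a finite set, without regard to its position or size. The answer is that linear equations are the only obstruction.

For an arbitrary Borel configuration, Theorem \ref{thm:borel} proves this with size measured by dimension functions. Theorem \ref{thm:power} gives a threshold in Hausdorff dimension under a non-concentration hypothesis, which many fractal families of shapes satisfy. Theorem \ref{thm:analytic} shows that a semialgebraic or analytic configuration either is covered by countably many hyperplanes, or occurs in all Borel sets of dimension greater than some $s<d$. In particular, the answer to both questions above is yes. We do not compute the value of the threshold.

Section \ref{sec:background} fixes notation, and Section \ref{sec:related} describes the earlier results and methods on which we build. The main theorems are stated and proved in Section \ref{sec:main}. Section \ref{sec:applications} applies them to specific patterns, and Section \ref{sec:future} records what is left open.

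\section{Background}\label{sec:background}

\subsection{Scale Invariant Configurations}

Fix $d\ge1$ and $n\ge2$. As in \cite{Denson}, we write $\C^n(\RR^d)$ for the set of $n$-tuples of distinct points of $\RR^d$, and call a subset $\C\subset\C^n(\RR^d)$ a \emph{configuration}. A set $X\subset\RR^d$ \emph{avoids} $\C$ if $X^n\cap\C=\emptyset$. For a tuple $v$, a point $x\in\RR^d$ and $r>0$, put
\[ x+rv=(x+rv_1,\dots,x+rv_n). \]
We call $\C$ \emph{scale invariant} if it contains all these copies of each of its elements. Any set of tuples generates a scale invariant configuration.

Let $\Xi$ be the set of unit vectors $\xi\in(\RR^d)^n$ with $\xi_1+\dots+\xi_n=0$. A \emph{hyperplane} will always mean a set
\[ H_\xi=\{v:\xi_1\cdot v_1+\dots+\xi_n\cdot v_n=0\},\qquad \xi\in\Xi. \]
A set of tuples is \emph{linear} if countably many hyperplanes cover it. The \emph{concentration function} of a probability measure $\sigma$ on $(\RR^d)^n$ is
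\[ \omega_\sigma(t)=\sup_{\xi\in\Xi}\ \sigma\{v:|\xi\cdot v|\le t\}. \]

\begin{example}[Equilateral Triangles]
A Euclidean equilateral triangle in the complex plane satisfies $v_3-v_1=e^{\pm\pi i/3}(v_2-v_1)$. So these triangles form a linear configuration.
\end{example}

\begin{example}[Geometric Progressions]
Let $n\ge3$ and $T\subset(1,\infty)$, and consider the configuration generated by the tuples $(1,q,\dots,q^{n-1})$ with $q\in T$. Each such tuple lies in a hyperplane, and each hyperplane contains finitely many of them. So the configuration is linear exactly when $T$ is countable.
\end{example}

\subsection{Dimension Functions}

A \emph{dimension function} is a continuous, strictly increasing $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. We write $H^\psi$ for the associated Hausdorff measure, and call $\psi$ \emph{admissible} if $\psi(t)/t^d\to\infty$ as $t\to0$. Admissible functions distinguish between Lebesgue null sets more finely than dimension does. For example, if $\psi(t)=t^d\log(1/t)$ near zero, then $H^\psi(X)>0$ implies $\hausdim X=d$.

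Our dyadic cubes are half open, and $l(Q)$ is the sidelength of $Q$. We use Frostman's lemma in the following form \cite[Section II]{Carleson}. If $X$ is Borel and $H^\psi(X)>0$, then there is a nonzero finite measure $\mu$, supported on a compact subset of $X$, with $\mu(Q)\le\psi(l(Q))$ for all dyadic cubes $Q$ with $l(Q)\le1$.

\subsection{Box Norms}

Let $\lambda$ be Lebesgue measure on $\TT^d=\RR^d/\ZZ^d$. Put $e(u)=e^{2\pi iu}$ and $e_\xi(x)=e(\xi\cdot x)$, and let $J$ denote complex conjugation. A function is \emph{1-bounded} if it is Borel and has modulus at most one. For $h=(h_1,\dots,h_s)\in(\TT^d)^s$, set
\[ \Delta_hf(x)=\prod_{\alpha\in\{0,1\}^s}J^{|\alpha|}f(x+\alpha_1h_1+\dots+\alpha_sh_s). \]
Thus $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$.

If $\nu$ is a probability measure on $\TT^d$, let $\nu^\#$ be the law of the difference of two independent samples from $\nu$. For probability measures $\nu_1,\dots,\nu_s$, define
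\[ [f]_{\nu_1,\dots,\nu_s}=\EE\int\Delta_hf(x)\,dx, \]
where the $h_i$ are independent and $h_i$ has law $\nu_i^\#$. The order of the measures is irrelevant, and
\[ [f]_\nu=\sum_{\xi\in\ZZ^d}|\widehat f(\xi)|^2|\widehat\nu(\xi)|^2,\qquad [f]_{\nu_1,\dots,\nu_s}=\EE\,[\Delta_{h_1}f]_{\nu_2,\dots,\nu_s}. \]
So these quantities lie in $[0,1]$ when $f$ is 1-bounded. We write $[f]_s$ when all $s$ measures equal $\lambda$. This is the $2^s$-th power of the Gowers $U^s$ norm \cite{Gowers}. For 1-bounded $f$,
\begin{equation}\label{eq:U2}
[f]_2=\sum_\xi|\widehat f(\xi)|^4\le\max_\xi|\widehat f(\xi)|^2.
\end{equation}

\begin{lemma}\label{lem:CS}
Let $s\ge1$, and let $z,y_1,\dots,y_s$ be independent random variables.
\begin{enumerate}
\item\label{CSa} Let $G,b_1,\dots,b_s$ be 1-bounded functions of $(z,y)$, where $b_i$ does not depend on $y_i$. Let $y^0,y^1$ be independent copies of $y$, and put $y^\alpha=(y_1^{\alpha_1},\dots,y_s^{\alpha_s})$. Then
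\[ |\EE\,G\,b_1\cdots b_s|^{2^s}\le\EE\prod_{\alpha\in\{0,1\}^s}J^{|\alpha|}G(z,y^\alpha). \]
\item\label{CSb} Let $a_i\in\TT^d$ be a function of $y_i$, with law $\nu_i$. Let $g(x)$ and $b_i(x,y)$ be 1-bounded, where $b_i$ does not depend on $y_i$. Then
\[ \Big|\EE\int g(x)\prod_{i=1}^sb_i(x+a_i,y)\,dx\Big|^{2^s}\le[g]_{\nu_1,\dots,\nu_s}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{CSa} is the standard box inequality. One applies Cauchy--Schwarz $s$ times, and the $i$-th application duplicates $y_i$ and discards all copies of $b_i$. For \ref{CSb}, replace $x$ by $x-a_1-\dots-a_s$. The $i$-th factor no longer depends on $y_i$, so we may apply \ref{CSa} with $z=x$ and $G=g(x-a_1-\dots-a_s)$.
\end{proof}

\section{Related Work}\label{sec:related}

\subsection{Keleti, M\'ath\'e, Yavicoli: Linear Configurations}

Keleti \cite{Keleti}, Falconer \cite{Falconer} and Maga \cite{Maga} found sets of full dimension avoiding particular linear patterns, and M\'ath\'e \cite{Mathe} handled any countable family of them. We use the strongest form of these results.

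\begin{theorem}[Yavicoli {\cite[Theorem A]{Yavicoli}}]\label{thm:yavicoli}
Let $\psi$ be admissible, and let $\ell_k:(\RR^d)^{n_k}\to\RR$ be countably many nonzero linear maps, with $n_k\ge2$. There is a compact $X\subset\RR^d$ with $H^\psi(X)>0$ such that no $\ell_k$ vanishes at a tuple of distinct points of $X$.
\end{theorem}

For nonlinear patterns, the general constructions lose dimension. M\'ath\'e \cite{Mathe} obtains dimension $d/m$ for rational polynomials of degree $m$. Fraser and Pramanik \cite{FP} obtain $m/(n-1)$ for smooth patterns of codimension $m$. Denson, Pramanik and Zahl \cite{DPZ,Denson} obtain $(nd-s)/(n-1)$ for arbitrary patterns of lower Minkowski dimension $s\ge d$. Section 6.1 of \cite{Denson} sketches an improvement for rough patterns on the line that are efficiently covered by parallel slabs. These results leave open whether some loss of dimension is necessary.

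\subsection{Iosevich/Magyar: Thresholds for Particular Patterns}

Slicing theorems give thresholds for collinear triples and for angles \cite{angles}. After work of Iosevich and Liu \cite{IL} on equilateral triangles, Iosevich and Magyar \cite{IM} proved that, for $d\ge3$, sets of dimension close to $d$ contain a similar copy of a given nondegenerate simplex with $d$ vertices. Kuca, Orponen and Sahlsten \cite{KOS} found a threshold for two point patterns along a parabola, and Bruce and Pramanik \cite{BP} treated other curves. Polynomial and curved progressions are studied in \cite{Hong,KdO,CLS}. Other positive results, such as \cite{CLP}, assume Fourier decay.

We follow the general plan of \cite{IM,KOS}. One passes to a small cube on which a Frostman measure is well behaved, and then controls the finer scales by a smoothing estimate. Our choice of cube follows the lemma attributed to Petridis in \cite{IM}.

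\subsection{Peluse/Prendiville: Degree Lowering}

The tools behind our smoothing estimate come from additive combinatorics. Concatenation of box norms is due to Tao and Ziegler \cite{TZ}, and Lemma \ref{lem:doubling} adapts the quantitative argument of Kravitz, Kuca and Leng \cite{KKL}. Degree lowering, including the interchange of differences with a dual function, is due to Peluse \cite{Peluse} and to Peluse and Prendiville \cite{PP}. It was carried to continuous polynomial averages in \cite{KMPW}.

In those works the pattern is polynomial. Here the dilation parameter supplies the algebraic structure that the method needs, so the family of shapes enters only through its concentration function. This is why the family may be arbitrarily rough, and why the resulting criterion matches Theorem \ref{thm:yavicoli}. We prove all the versions of these tools that we use.

\section{Finding Rough Patterns}\label{sec:main}

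\begin{theorem}\label{thm:borel}
Let $\C\subset\C^n(\RR^d)$ be a scale invariant Borel configuration.
\begin{enumerate}
\item If $\C$ is linear, then for every admissible $\psi$, some compact set $X$ with $H^\psi(X)>0$ avoids $\C$.
\item If $\C$ is not linear, then there is an admissible $\psi$ such that no Borel set $X$ with $H^\psi(X)>0$ avoids $\C$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:power}
Let $\C\subset\C^n(\RR^d)$ be scale invariant. Suppose that a probability measure $\sigma$, supported on a compact subset of $\C$, satisfies $\omega_\sigma(t)\le Bt^\kappa$ for some $B,\kappa>0$ and all $t>0$. Then there is $\varepsilon>0$ such that no Borel set $X\subset\RR^d$ with $\hausdim X>d-\varepsilon$ avoids $\C$.
\end{theorem}

Call a configuration \emph{real analytic} if it is the union of the images of countably many real analytic maps, each defined on a connected open subset of a Euclidean space. This includes real analytic submanifolds, and all semialgebraic sets \cite[Section 2.9]{BCR}.

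\begin{theorem}\label{thm:analytic}
Let $\C\subset\C^n(\RR^d)$ be scale invariant and real analytic. Exactly one of the following holds.
\begin{enumerate}
\item $\C$ is linear, and a compact set of Hausdorff dimension $d$ avoids $\C$.
\item There is $\varepsilon>0$ such that no Borel set $X$ with $\hausdim X>d-\varepsilon$ avoids $\C$.
\end{enumerate}
Moreover, \textup{(B)} holds as soon as one of the maps defining $\C$ has image contained in no hyperplane.
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item[1.] Part (A) of Theorem \ref{thm:borel} is Theorem \ref{thm:yavicoli}. Part (B) says that Yavicoli's theorem already covers every scale invariant Borel configuration for which its conclusion is true.
\item[2.] In Theorem \ref{thm:power}, $\varepsilon$ depends only on $d$, $n$, $B$, $\kappa$ and a bound for the support of $\sigma$. Nothing is assumed about the Fourier transform of $\sigma$ or of measures on $X$.
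\item[3.] The power $t^\kappa$ cannot be replaced by a slower rate; see Theorem \ref{thm:sharp}. In particular, dimension functions cannot be replaced by Hausdorff dimension in Theorem \ref{thm:borel}.
\item[4.] For $d\ge3$ the rotations span the space of $d\times d$ matrices, so the rotated copies of an affinely independent tuple lie in no common hyperplane. Thus Theorem \ref{thm:analytic} contains the result of \cite{IM} for a fixed simplex.
\end{enumerate}
\end{remarks}

Sections \ref{sec:uniformity} and \ref{sec:lowering} prove a smoothing estimate for bounded functions. Section \ref{sec:discretization} applies it at infinitely many scales. Section \ref{sec:measures} constructs the measures needed for Theorems \ref{thm:borel} and \ref{thm:analytic}.

\subsection{Uniformity at a Single Scale}\label{sec:uniformity}

Until the end of Section \ref{sec:discretization}, $\sigma$ is a probability measure with compact support $S$ in a scale invariant configuration $\C$. After dilating $\sigma$, we may assume that $|v_j|\le1$ for all $v\in S$ and all $j$. We assume that $\omega_\sigma\le\omega$, where $\omega$ is nondecreasing and $\omega(t)\to0$ as $t\to0$. If $\omega(t)=Bt^\kappa$, we say that we are in the \emph{power case}.

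Below, $\delta\in(0,1/2]$, and $K(\delta)\ge2$ denotes a quantity depending only on $\delta,d,n,\omega$, which may change from line to line. \emph{In the power case, $K(\delta)\le\delta^{-C}$ for a constant $C=C(d,n,B,\kappa)$.} This will always be clear, because each $K$ is built from $1/\delta$, and from a function $K_0$ with $\omega(1/K_0(\delta))\le\delta$, by a bounded number of products, constant multiples and substitutions.

Let $v$ have law $\sigma$. Let $\rho_1,\dots,\rho_n$ be uniform on $[0,1/A]$, where $A=32n$, with all these variables independent. Put
\[ r=\tfrac1{32}+\rho_1+\dots+\rho_n\in[\tfrac1{32},\tfrac1{16}]. \]
For real $u\ne0$ we have
\begin{equation}\label{eq:decay}
|\EE\,e(ur)|\le|\EE\,e(u\rho_j)|\le A/|u|.
\end{equation}
For bounded Borel functions on $\TT^d$, define
\[ \Lambda(f_1,\dots,f_n)=\EE\int_{\TT^d}\prod_{j=1}^nf_j(x+rv_j)\,dx. \]

\begin{theorem}\label{thm:smoothing}
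Suppose $f_1,\dots,f_n$ are 1-bounded and $|\Lambda(f_1,\dots,f_n)|\ge\delta$. Then for each $j$ there is $\xi\in\ZZ^d$ with $|\xi|\le K(\delta)$ and $|\widehat{f_j}(\xi)|\ge1/K(\delta)$.
\end{theorem}

We first show that each $f_j$ has a large Gowers norm. Lemma \ref{lem:CS} gives only box norms along line segments whose directions depend on $v$. The next two lemmas combine these segments.

\begin{lemma}\label{lem:doubling}
Let $s\ge0$, and let $(\nu_1,\dots,\nu_s,\tau)$ be a random tuple of probability measures on $\TT^d$. Denote an independent copy of the tuple by primes. For 1-bounded $f$,
\[ \big(\EE\,[f]_{\nu_1,\dots,\nu_s,\tau}\big)^{2^{2s+1}}\le\EE\,[f]_{\nu_1^\#,\dots,\nu_s^\#,(\nu_1')^\#,\dots,(\nu_s')^\#,\tau*\tau'}. \]
\end{lemma}

\begin{proof}
Given the measures, draw $h_i$ from $\nu_i^\#$ and $y$ from $\tau^\#$, independently. Exactly two factors of $\Delta_h\Delta_yf(x)$ involve none of the $h_i$, namely $f(x)$ and $\overline{f(x+y)}$. Assign every other factor to the first $i$ such that $h_i$ occurs in its argument. Then
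\[ \EE\,[f]_{\nu_1,\dots,\nu_s,\tau}=\int f(x)\ \EE\Big(\overline{f(x+y)}\prod_{i=1}^sb_i(x+h_i,h,y)\Big)\,dx, \]
where $b_i(x,h,y)$ is 1-bounded and does not depend on $h_i$. By Cauchy--Schwarz in $x$, the square of this quantity is at most
\[ \EE\int f(x+y')\overline{f(x+y)}\ \prod_{i=1}^sb_i(x+h_i,h,y)\,\overline{b_i(x+h_i',h',y')}\,dx. \]
The function $f(x+y')\overline{f(x+y)}$ is a translate of $\Delta_{y-y'}f$. Given the measures, $y-y'$ has law $(\tau*\tau')^\#$. For $s=0$ this finishes the proof.

For $s\ge1$, condition on the measures and on $y,y'$, and apply Lemma \ref{lem:CS}\ref{CSb} in the $2s$ variables $h_i,h_i'$. By H\"older's inequality, the $2^{2s}$-th power of the last display is at most
\[ \EE\,[\Delta_{y-y'}f]_{\nu_1^\#,\dots,\nu_s^\#,(\nu_1')^\#,\dots,(\nu_s')^\#}. \]
This is the right side of the claimed inequality.
\end{proof}

Call a random measure $\nu$ \emph{spread} if there is a random vector $w\in\RR^d$, with $|w|\le2$, such that
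\begin{equation}\label{eq:spread}
|\widehat\nu(\xi)|\le\frac{A}{|\xi\cdot w|}\quad(\xi\in\ZZ^d),\qquad \PP(|\theta\cdot w|\le t)\le\omega(t)\quad(|\theta|=1,\ t>0).
\end{equation}
If $\nu$ is spread, then so is $\nu^\#$, since its Fourier transform is $|\widehat\nu|^2\le|\widehat\nu|$.

\begin{lemma}\label{lem:concatenation}
For $1\le s\le n-1$ there is an integer $k(s)\ge2$, depending only on $s$ and $d$, with the following property. Let $\nu_1,\dots,\nu_s$ be spread, but not necessarily independent. If $f$ is 1-bounded and $\EE\,[f]_{\nu_1,\dots,\nu_s}\ge\delta$, then $[f]_{k(s)}\ge1/K(\delta)$.
\end{lemma}

\begin{proof}
We induct on $s$. Choose $p$ with $q=2^p\ge d$. Apply Lemma \ref{lem:doubling} $p$ times, starting with $\tau=\nu_s$. We obtain
\begin{equation}\label{eq:doubled}
\EE\,[f]_{G_1,\dots,G_q,\,\tau_1*\dots*\tau_q}\ge\delta_1,
\end{equation}
where $\delta_1$ is a fixed power of $\delta$. Here each $G_l$ is a list of $s-1$ spread measures, each $\tau_l$ is spread with a vector $w_l$, and the triples $(G_l,\tau_l,w_l)$ are independent.

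Choose $t\ge1/K(\delta)$ with $d\,\omega(t)\le\delta_1/4$. For $l\le d$, the span of $w_1,\dots,w_{l-1}$ is orthogonal to some unit vector. So by \eqref{eq:spread}, outside an event of probability at most $\delta_1/4$, each $w_l$ with $l\le d$ is at distance more than $t$ from the span of its predecessors. Then $|\det(w_1,\dots,w_d)|\ge t^d$. Since $|w_l|\le2$, it follows that
\[ \max_{l\le d}|\xi\cdot w_l|\ge c_dt^d|\xi|\quad\text{for all }\xi, \]
with $c_d>0$. Hence there is a deterministic $R$, with $1\le R\le K(\delta)$, such that outside the exceptional event the Fourier transform of $\tau_1*\dots*\tau_q$ has modulus at most $\delta_1/4$ for $|\xi|>R$. Every 1-bounded $g$ then satisfies
\[ [g]_{\tau_1*\dots*\tau_q}\le\sum_{|\xi|\le R}|\widehat g(\xi)|^2+\frac{\delta_1}4\le(3R)^{d/2}[g]_2^{1/2}+\frac{\delta_1}4. \]
Apply this to $g=\Delta_hf$, where $h$ lists the increments belonging to $G_1,\dots,G_q$. With \eqref{eq:doubled} and Jensen's inequality, we find
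\begin{equation}\label{eq:twofull}
\EE\,[f]_{G_1,\dots,G_q,\lambda,\lambda}\ge1/K(\delta).
\end{equation}
If $s=1$ the lists are empty, and we take $k(1)=2$.

If $s>1$, write the left side of \eqref{eq:twofull} as $\EE_h\,\EE_{G_1}[\Delta_hf]_{G_1}$, where $h$ now lists the increments belonging to $G_2,\dots,G_q,\lambda,\lambda$. These are independent of $G_1$. For a set of $h$ of probability at least $1/K(\delta)$, the inner expectation is at least $1/K(\delta)$, and the inductive hypothesis applies to $\Delta_hf$. So \eqref{eq:twofull} remains true, with a new $K$, when $G_1$ is replaced by $k(s-1)$ copies of $\lambda$. Replacing $G_2,\dots,G_q$ in the same way proves the lemma with $k(s)=q\,k(s-1)+2$.
\end{proof}

\begin{corollary}\label{cor:control}
Put $k=k(n-1)$. If $f_1,\dots,f_n$ are 1-bounded and $|\Lambda(f_1,\dots,f_n)|\ge\delta$, then $[f_m]_k\ge1/K(\delta)$ for every $m$.
\end{corollary}

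\begin{proof}
Put $w_j=v_j-v_m$. Translating $x$, we may write the integrand of $\Lambda$ as $f_m(x)\prod_{j\ne m}f_j(x+rw_j)$. For $j\ne m$,
\[ f_j(x+rw_j)=b_j(x+\rho_jw_j,\rho),\qquad\text{where}\quad b_j(x,\rho)=f_j(x+(r-\rho_j)w_j), \]
and $b_j$ does not depend on $\rho_j$. Let $\nu_j$ be the law of $\rho_jw_j$ on $\TT^d$, given $v$. Conditioning on $v$ and $\rho_m$, and using Lemma \ref{lem:CS}\ref{CSb} and H\"older's inequality, we get
\[ \delta^{2^{n-1}}\le\EE\,[f_m]_{(\nu_j)_{j\ne m}}. \]
For a unit vector $\theta$, we have $\theta\cdot w_j=\sqrt2\,\xi\cdot v$ for a fixed $\xi\in\Xi$. Together with \eqref{eq:decay}, this shows that each $\nu_j$ is spread. Now apply Lemma \ref{lem:concatenation}.
\end{proof}

\subsection{Reduction to Low Frequencies}\label{sec:lowering}

For $0\le m\le n$, call $(f_1,\dots,f_n)$ \emph{$m$-reduced} if $f_1,\dots,f_m$ are 1-bounded and $f_j=e_{\xi_j}$, with $\xi_j\in\ZZ^d$, for each $j>m$.

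\begin{lemma}\label{lem:lowering}
Suppose $(f_1,\dots,f_n)$ is $m$-reduced and $|\Lambda(f_1,\dots,f_n)|\ge\delta$. Then:
\begin{enumerate}
\item\label{lowA} $|\xi_j|\le K(\delta)$ for every $j>m$.
\item\label{lowB} If $m\ge1$, there is $\xi\in\ZZ^d$ such that $|\Lambda(f_1,\dots,f_{m-1},e_\xi,f_{m+1},\dots,f_n)|\ge1/K(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $m$. Let $m=0$, and put $\xi=(\xi_1,\dots,\xi_n)$. Since $\Lambda\ne0$, we have $\sum\xi_j=0$ and $\Lambda=\EE\,e(r\,\xi\cdot v)$. If $\xi\ne0$, then $\xi/|\xi|\in\Xi$, and \eqref{eq:decay} gives
\[ \delta\le\omega(t)+\frac{A}{t|\xi|}\quad\text{for all }t>0. \]
Choosing $t$ with $\omega(t)\le\delta/2$ proves \ref{lowA}.

Now let $m\ge1$, and assume the lemma for $m-1$. It suffices to prove \ref{lowB}, since the tuple appearing there is $(m-1)$-reduced. Write $z=(v,r)$, and define
\[ F_z(x)=\prod_{j\ne m}f_j(x+r(v_j-v_m)),\qquad D(x)=\EE_zF_z(x). \]
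If a function $g$ is put in place of $f_m$, then $\Lambda$ becomes $\int gD$. Taking $g=f_m$ shows that $\|D\|_2\ge\delta$. Taking $g=\overline D$ and applying Corollary \ref{cor:control} shows that $[D]_k\ge1/K(\delta)$. We claim that for $1\le s\le k-2$ and any $\beta\in(0,1/2]$,
\begin{equation}\label{eq:claim}
[D]_{s+2}\ge\beta\quad\text{implies}\quad[D]_{s+1}\ge1/K(\beta).
\end{equation}
Granting this, we descend to $[D]_2\ge1/K(\delta)$. By \eqref{eq:U2}, $|\int e_\xi D|\ge1/K(\delta)$ for some $\xi$, which is \ref{lowB}.

It remains to prove \eqref{eq:claim}. Since $[D]_{s+2}=\EE_h[\Delta_hD]_2$ with $h$ uniform in $(\TT^d)^s$, \eqref{eq:U2} gives a Borel set $H\subset(\TT^d)^s$ of measure at least $\beta/2$, and a Borel map $\phi:H\to\ZZ^d$, such that
\begin{equation}\label{eq:phi}
|\widehat{\Delta_hD}(\phi(h))|^2\ge\beta/2\qquad(h\in H).
\end{equation}
Extend $\phi$ by zero. For a suitable function $\theta$, of modulus one on $H$ and vanishing elsewhere,
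\[ \beta_1:=(\beta/2)^{3/2}\le\EE_h\int\theta(h)\,e(-\phi(h)\cdot x)\,\Delta_hD(x)\,dx. \]
One factor of $\Delta_hD(x)$ is $\EE_zJ^sF_z(x+h_1+\dots+h_s)$, and every other factor omits some $h_i$. So we can apply Lemma \ref{lem:CS}\ref{CSa} in the variables $h_1,\dots,h_s$, with auxiliary variable $(x,z)$ and
\[ G=\theta(h)\,e(-\phi(h)\cdot x)\,J^sF_z(x+h_1+\dots+h_s). \]
Put $u=h^1-h^0$ and $\Phi=\sum_\alpha(-1)^{|\alpha|}\phi(h^\alpha)$. After translating $x$ and taking absolute values, we obtain
\[ \beta_1^{2^s}\le\EE_{h^0,h^1}\Big(\prod_\alpha\mathbf 1_H(h^\alpha)\Big)\,\Big|\EE_z\int\Delta_uF_z(x)\,e(\pm\Phi\cdot x)\,dx\Big|, \]
where the sign depends only on $s$.

For $j>m$ the function $f_j$ is a character, so $\Delta_uf_j$ is a constant of modulus one. The absolute value in the last display therefore equals
\[ |\Lambda(\Delta_uf_1,\dots,\Delta_uf_{m-1},e_{\pm\Phi},1,\dots,1)|. \]
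This tuple is $(m-1)$-reduced. By the inductive hypothesis \ref{lowA}, there is a set of pairs $(h^0,h^1)$ of measure at least $\beta_1^{2^s}/2$ on which $h^0\in H$ and $|\Phi|\le K(\beta)$.

By the pigeonhole principle and Fubini's theorem, we can fix a value $\Phi_0$ of $\Phi$ and a value of $h^1$ so that $\Phi=\Phi_0$ for all $h^0$ in a set $H'\subset H$ of measure at least $1/K(\beta)$. If $\alpha\ne0$, then $\phi(h^\alpha)$ does not depend on one of the coordinates of $h^0$. Solving the equation $\Phi=\Phi_0$ for $\phi(h^0)$, we conclude that
\[ \phi(h)=\phi_1(h)+\dots+\phi_s(h)\qquad(h\in H'), \]
where $\phi_i:(\TT^d)^s\to\ZZ^d$ is Borel and does not depend on $h_i$. By \eqref{eq:phi} and positivity,
\[ \frac1{K(\beta)}\le\EE_h\Big|\widehat{\Delta_hD}\Big(\sum_i\phi_i(h)\Big)\Big|^2=\EE_{h,y}\int\Delta_y\Delta_hD(x)\prod_{i=1}^se(\phi_i(h)\cdot y)\,dx, \]
where $y$ is uniform in $\TT^d$. Apart from $J^{s+1}D(x+y+h_1+\dots+h_s)$, every factor on the right omits one of the variables $h_1,\dots,h_s,y$. Lemma \ref{lem:CS}\ref{CSa} bounds the $2^{s+1}$-th power of the right side by $[D]_{s+1}$. This proves \eqref{eq:claim}.
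\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smoothing}]
Permuting the coordinates of $v$ does not change $\omega_\sigma$, so we may take $j=1$. Apply Lemma \ref{lem:lowering}\ref{lowB} for $m=n,n-1,\dots,2$, and then Lemma \ref{lem:lowering}\ref{lowA} for $m=1$. This gives frequencies with $|\xi_2|,\dots,|\xi_n|\le K(\delta)$ and
\[ 1/K(\delta)\le|\Lambda(f_1,e_{\xi_2},\dots,e_{\xi_n})|\le|\widehat{f_1}(-\xi_2-\dots-\xi_n)|.\qedhere \]
\end{proof}

\subsection{Fractal Discretization}\label{sec:discretization}

Identify $\TT^d$ with $[0,1)^d$. Let $\gamma(k)$ be the supremum of $|\Lambda(f_1,\dots,f_n)|$ over all tuples of 1-bounded functions in which some $f_j$ has mean zero on every dyadic cube of sidelength $2^{-k}$. Such a function satisfies $|\widehat{f_j}(\xi)|\le2\pi\sqrt d\,|\xi|\,2^{-k}$. So by Theorem \ref{thm:smoothing}, $\gamma(k)>\delta$ implies $2^k\le2\pi\sqrt d\,K(\delta)^2$. Therefore
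\begin{equation}\label{eq:gamma}
\gamma(k)\to0\ \text{ as }k\to\infty,\qquad\text{and}\qquad\gamma(k)\le C2^{-ck}\ \text{ in the power case},
\end{equation}
where $c,C>0$ depend only on $d,n,B,\kappa$. Put $\eta=4^{-d}/(8n2^n)$.

\begin{lemma}\label{lem:transfer}
Let $L:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\log L$ concave and $L(k)\le2^{k/2}$ for all $k$. Suppose there are integers $1\le k_1<k_2<\cdots$ such that
\begin{enumerate}
\item\label{trA} $L(k_1)\le1+\eta$,
\item\label{trB} $\sum_{i\ge1}L(k_{i+1})^n\,\gamma(k_i)\le\eta$.
\end{enumerate}
Let $\psi$ be a dimension function with $\psi(t)=t^dL(\log_2(1/t))$ for $0<t\le1$. Then no Borel set $X$ with $H^\psi(X)>0$ avoids $\C$.
\end{lemma}

Such a $\psi$ exists, because $\log_2L$ has slope at most $1/2$.

\begin{proof}
Let $\mu$ be given by Frostman's lemma, with compact support $X_0\subset X$. Let $M$ be the supremum of $\mu(Q)/\psi(l(Q))$ over dyadic cubes with $l(Q)\le1$, so $0<M\le1$. Choose a dyadic cube $Q_0$, of sidelength $2^{-a}\le1$, with
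\[ \mu(Q_0)\ge M\psi(2^{-a})/(1+\eta). \]
Let $T$ be the homothety of positive ratio taking $Q_0$ to $[0,1)^d$. Let $\nu$ be the image under $T$ of the normalized restriction of $\mu$ to $Q_0$. Since $\log L$ is concave and vanishes at zero, $L(a+k)\le L(a)L(k)$. So each dyadic cube $Q\subset[0,1)^d$ of sidelength $2^{-k}$ satisfies
\[ \nu(Q)\le(1+\eta)\frac{\psi(2^{-a-k})}{\psi(2^{-a})}\le(1+\eta)L(k)\,|Q|. \]
Let $u_k$ be the function equal to $\nu(Q)/|Q|$ on each such cube. Put $P=[0,1/2)^d$ and $g_i=u_{k_i}\mathbf 1_P$, and abbreviate $\Lambda(g,\dots,g)$ to $\Lambda(g)$.

We begin with the coarsest scale. Since $|rv_j|\le1/16$, we have $\Lambda(\mathbf 1_P)\ge(3/8)^d\ge4^{-d}$. By Property \ref{trA}, $u_{k_1}\le1+3\eta\le2$. As $\int u_{k_1}=1$, this gives $\|u_{k_1}-1\|_1\le6\eta$. Each point $x+rv_j$ is uniformly distributed on $\TT^d$, so replacing one function at a time shows that
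\[ |\Lambda(g_1)-\Lambda(\mathbf 1_P)|\le n2^{n-1}\cdot6\eta. \]

Next, $g_{i+1}-g_i$ has mean zero on every dyadic cube of sidelength $2^{-k_i}$. This difference, and the functions $g_i$ and $g_{i+1}$, are all bounded by $2L(k_{i+1})$ in modulus. Hence
\[ |\Lambda(g_{i+1})-\Lambda(g_i)|\le n2^nL(k_{i+1})^n\gamma(k_i). \]
Summing, and using Property \ref{trB}, we find that for every $i$,
\[ \Lambda(g_i)\ge4^{-d}-4n2^n\eta>0. \]

So for each $i$ there are $x\in\RR^d$, $r\in[1/32,1/16]$ and $v\in S$ such that $g_i$ is positive at all the points $x+rv_j$, taken modulo $\ZZ^d$. These points are within $1/8$ of each other, so they lie in the same integer translate of $P$. After translating $x$, they lie in $P$, and each is within $\sqrt d\,2^{-k_i}$ of the compact set $T(X_0)$. Let $i\to\infty$ along a subsequence on which $(x,r,v)$ converges. In the limit, $r\ge1/32$, $v\in S$, and $x+rv_j\in T(X_0)$ for all $j$. By scale invariance, applying $T^{-1}$ gives an element of $\C\cap X^n$.
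\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Take $L(k)=2^{\varepsilon k}$ and $k_i=k_1+i-1$. By \eqref{eq:gamma}, we can fix $k_1$ so large that Property \ref{trB} holds for all $\varepsilon\le c/(2n)$. Then choose such an $\varepsilon\in(0,1/2]$ with $2^{\varepsilon k_1}\le1+\eta$. Lemma \ref{lem:transfer} applies with $\psi(t)=t^{d-\varepsilon}$.
\end{proof}

\begin{corollary}\label{cor:gauge}
If a compact subset of a scale invariant configuration $\C$ supports a probability measure with $\omega_\sigma(t)\to0$ as $t\to0$, then there is an admissible $\psi$ such that no Borel set $X$ with $H^\psi(X)>0$ avoids $\C$.
\end{corollary}

\begin{proof}
By \eqref{eq:gamma}, choose integers $0=k_0<k_1<\cdots$ with nondecreasing gaps and with $\gamma(k_i)\le\eta\,2^{-i-n(i+1)}$ for $i\ge1$. Let $L(k_i)=(1+\eta)^i$, and let $\log L$ be affine between these points. The hypotheses of Lemma \ref{lem:transfer} hold. The function $\psi$ is admissible because $L(k)\to\infty$.
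\end{proof}

\subsection{Measures on Nonlinear Configurations}\label{sec:measures}

Let $N=d(n-1)$, and let $\xi^1,\dots,\xi^N$ be an orthonormal basis of the span of $\Xi$. For tuples $v^1,\dots,v^N$, put
\[ W(v^1,\dots,v^N)=\det(\xi^i\cdot v^l)_{1\le i,l\le N}. \]
Then $W=0$ exactly when the $N$ tuples lie in a common hyperplane.

Let $\sigma$ be a compactly supported probability measure. Suppose $v^1,\dots,v^N$ lie in its support and satisfy $|\xi\cdot v^l|\le t$ for some $\xi\in\Xi$. Computing in an orthonormal basis that contains $\xi$, we see that $|W|\le Ct$, where $C$ depends only on $N$ and the support. Consequently
\begin{equation}\label{eq:det}
\omega_\sigma(t)^N\le\sigma^{\otimes N}\{|W|\le Ct\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
If each map defining $\C$ has image in a hyperplane, then $\C$ is linear, and Theorem \ref{thm:yavicoli} gives (A). Otherwise, let $g:U\to\C$ be one of the maps, with image in no hyperplane. Then $W(g(u_1),\dots,g(u_N))$ is real analytic and not identically zero on the connected set $U^N$.

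Fix a closed ball $U_0\subset U$. By the standard sublevel set estimate for a real analytic function (a consequence of Weierstrass preparation), the subset of $U_0^N$ where this function has modulus at most $t$ has measure $O(t^c)$, for some $c>0$. Let $\sigma$ be the image under $g$ of normalized Lebesgue measure on $U_0$. By \eqref{eq:det}, $\omega_\sigma(t)=O(t^{c/N})$, and Theorem \ref{thm:power} gives (B). Clearly (A) and (B) exclude each other.
\end{proof}

For Theorem \ref{thm:borel} we need a Cantor set in general position. The planar version of this statement is due to van Engelen, Kunen and Miller \cite{EKM}. We use Mycielski's theorem \cite[Theorem 19.1]{Kechris}: if $Y$ is a nonempty Polish space without isolated points and $O\subset Y^N$ is comeager, then there is a Cantor set in $Y$ such that every $N$-tuple of distinct points from it lies in $O$.

\begin{proof}[Proof of Theorem \ref{thm:borel}]
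Only (B) needs proof, so suppose $\C$ is not linear. By Corollary \ref{cor:gauge} and \eqref{eq:det}, it suffices to find a probability measure $\sigma$ on a compact subset of $\C$ with $\sigma^{\otimes N}\{W=0\}=0$. If $N=1$, a point mass works. Assume $N\ge2$, so that every single tuple lies in a hyperplane.

Since $\C$ is Borel, there is a Polish space $Y_0$ and a continuous surjection $\pi:Y_0\to\C$. Remove from $Y_0$ every open set whose image is linear, and call the remaining closed set $Y$. The removed set is a countable union of such open sets, so its image is linear. It follows that $Y$ is nonempty, and that no nonempty relatively open subset of $Y$ has linear image. In particular, $Y$ has no isolated points.

Given nonempty open sets $U_1,\dots,U_N\subset Y$, we can successively choose $y_l\in U_l$ so that the vectors $(\xi^i\cdot\pi(y_l))_{i\le N}\in\RR^N$ are linearly independent. Indeed, $\pi(U_l)$ lies in no hyperplane. Thus the open set
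\[ O=\{y\in Y^N:W(\pi(y_1),\dots,\pi(y_N))\ne0\} \]
is dense. Take the Cantor set given by Mycielski's theorem, and a nonatomic probability measure on it. Its image $\sigma$ under $\pi$ has the required property, because $N$ independent samples are almost surely distinct.
\end{proof}

\subsection{Sharpness of the Power Law}

\begin{theorem}\label{thm:sharp}
Let $\omega_0:(0,1]\to(0,1]$ be nondecreasing, with $\omega_0(1)=1$ and $\omega_0(t)/t$ nonincreasing. Suppose $t^{-\kappa}\omega_0(t)\to\infty$ as $t\to0$, for every $\kappa>0$. Then there is a compactly supported probability measure $\sigma$ on $\C^3(\RR)$ with $\omega_\sigma=O(\omega_0)$, such that a compact set of dimension one avoids the configuration generated by the support of $\sigma$.
\end{theorem}

\begin{proof}
We use a construction in the style of Keleti \cite{Keleti}. Choose rapidly increasing integers $q_k$, and put $Q_k=q_k^k$, $l_k=1/(100q_kQ_k)$ and $l_0=1$.

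Let $T_0=[2,3]$. Let $T_k$ be the union of the intervals $[p/q_k,p/q_k+l_k]$, with $p\in\ZZ$, that are contained in $T_{k-1}$. Define a probability measure $\tau$ on $T=\bigcap T_k$ by dividing the mass of each interval equally among its children. Each interval of $T_{k-1}$ has at least $l_{k-1}q_k/2$ children. By induction, each interval of $T_k$ has mass at most
\[ \frac{2\,\omega_0(l_{k-1})}{l_{k-1}q_k}\le\omega_0(l_k), \]
where the inequality holds for large $q_k$ because $1/q_k=(100\,l_k)^{1/(k+1)}$. An interval $I$ with $l_k\le|I|\le l_{k-1}$ meets at most $2+q_k|I|$ intervals of $T_k$. Therefore
\[ \tau(I)\le2\,\omega_0(l_k)+2|I|\,\omega_0(l_{k-1})/l_{k-1}\le4\,\omega_0(|I|). \]
Let $\sigma$ be the law of $(0,1,b)$, where $b$ has law $\tau$. For $\xi\in\Xi$ we have $|\xi_2|+|\xi_3|\ge1/2$. So for $t\le1/4$, the set of $b\in[2,3]$ with $|\xi_2+\xi_3b|\le t$ lies in an interval of length $32t$. This proves $\omega_\sigma=O(\omega_0)$.

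Let $J_1,J_2,\dots$ list the open intervals with rational endpoints, each infinitely often. Put $X_0=[0,1]$. To form $X_k$, keep within each interval $I$ of $X_{k-1}$ all the intervals $[a,a+l_k]\subset I$ with
\[ a\in Q_k^{-1}\ZZ+\frac1{2q_kQ_k}\ \text{ if }I\subset J_k,\qquad a\in Q_k^{-1}\ZZ\ \text{ otherwise}. \]
Each $I$ has at least $m_k=l_{k-1}Q_k/2$ children, separated by gaps of length at least $1/(2Q_k)$. By \cite[Example 4.6]{FalconerBook}, the set $X=\bigcap X_k$ has dimension at least
\[ \liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{\log(4/l_{k-1})}, \]
which equals one if $q_k\ge1/l_{k-1}$ for all $k$.

Suppose $x,y,z\in X$ are distinct and $z=(1-b)x+by$ with $b\in T$. Choose $k$ so that $J_k$ contains the interval of $X_{k-1}$ containing $z$, but contains neither $x$ nor $y$. Then $x$ and $y$ are within $l_k$ of points of $Q_k^{-1}\ZZ\cap[0,1]$, and $b$ is within $l_k$ of $q_k^{-1}\ZZ$. So $(1-b)x+by$ is within $6l_k$ of $(q_kQ_k)^{-1}\ZZ$. But $z$ is at distance at least $49l_k$ from this lattice, a contradiction.
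\end{proof}

\section{Applications}\label{sec:applications}

\subsection{M\"obius Copies of Finite Sets}

By Theorem \ref{thm:yavicoli}, a set of full dimension need not contain an affine image of a given set of $d+2$ points. The situation changes if we allow one inversion.

\begin{theorem}
For every finite set $F\subset\RR^d$ there is $\varepsilon>0$ such that every Borel set $X\subset\RR^d$ with $\hausdim X>d-\varepsilon$ contains the image of $F$ under a M\"obius transformation
\[ p\mapsto x+r\,\frac{p-a}{|p-a|^2},\qquad a\notin F,\ r>0. \]
In particular, a Borel set of dimension $d$ contains a M\"obius image of every finite set.
\end{theorem}

\begin{proof}
Let $F=\{p_1,\dots,p_n\}$ with $n\ge2$, and put $v_j(a)=(p_j-a)/|p_j-a|^2$ for $a$ in a ball disjoint from $F$. Suppose $\sum\xi_j\cdot v_j(a)=0$ on this ball. This is an identity between rational functions, so it holds for all $a\notin F$. If $\xi_j\ne0$, take $a=p_j-t\xi_j$ and let $t\to0^+$. The $j$-th term equals $1/t$, while the others stay bounded, which is impossible. So the tuples $v(a)$ lie in no hyperplane, and Theorem \ref{thm:analytic} applies.
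\end{proof}

\subsection{Geometric Progressions with Fractal Ratios}

\begin{theorem}
Let $n\ge3$, and let $T\subset(1,\infty)$ be a Borel set of positive Hausdorff dimension. There is $\varepsilon>0$ such that every Borel set $X\subset\RR$ with $\hausdim X>1-\varepsilon$ contains
\[ x+r,\quad x+rq,\quad\dots,\quad x+rq^{n-1} \]
for some $x\in\RR$, $r>0$ and $q\in T$.
\end{theorem}

\begin{proof}
Choose $\beta>0$ and a probability measure $\tau$ on a compact subset of $T\cap[1,R]$, for some $R$, with $\tau(I)=O(|I|^\beta)$ for all intervals $I$. For $\xi\in\Xi$, the polynomial $p(q)=\sum\xi_jq^{j-1}$ has a coefficient vector of length one. If $|p|\le t$ on an interval $I\subset[1,R]$, then Lagrange interpolation at $n$ equally spaced points of $I$ gives $|I|^{n-1}=O(t)$. So $\{|p|\le t\}\cap[1,R]$ is a union of at most $n$ intervals of length $O(t^{1/(n-1)})$. Theorem \ref{thm:power} applies with $\kappa=\beta/(n-1)$.
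\end{proof}

\subsection{Equilateral Triangles in Normed Planes}

\begin{theorem}
Let $\|\cdot\|$ be a norm on $\RR^2$ that is real analytic away from the origin. If it has a linear isometry of order six, then some compact set of dimension two contains no equilateral triangle for this norm. Otherwise, there is $\varepsilon>0$ such that every Borel set of dimension greater than $2-\varepsilon$ contains one.
\end{theorem}

The linear isometries of the $\ell^4$ norm form a group of order eight, so that norm is of the second kind.

\begin{proof}
The unit circle is analytic, so it is smooth and strictly convex. For $u\ne0$, the circles of radius $\|u\|$ about $0$ and $u$ therefore meet in exactly two points, one on each side of the line $\RR u$. They meet transversally, because parallel tangents at a common point $w$ would force $w-u=\pm w$. So the positively oriented equilateral triangles are the tuples $(x,x+u,x+w(u))$, where $w$ is real analytic on $\RR^2\setminus\{0\}$.

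Suppose these tuples lie in a hyperplane. The vectors $\xi$ with $\sum\xi_j=0$ that annihilate all of them form a nonzero vector space. It is invariant under the cyclic shift of indices, which has no real eigenvector with $\sum\xi_j=0$. So the space has dimension at least two. The pairs $(u,w(u))$ then lie in a two dimensional subspace of $\RR^4$, and hence $w(u)=Tu$ for a linear isometry $T$. The triangle $(u,Tu,0)$ is also positively oriented and equilateral, so $T(Tu-u)=-u$. Thus $T^2-T+I=0$, and $T$ has order six. If no such isometry exists, Theorem \ref{thm:analytic} gives the second conclusion.

Conversely, an isometry $T$ of order six satisfies $T^2-T+I=0$, so $\|T^{\pm1}u-u\|=\|u\|$. All equilateral triangles then have the form $(x,x+u,x+T^{\pm1}u)$. This configuration is linear, and Theorem \ref{thm:yavicoli} applies.
\end{proof}

\subsection{The Shapes Missed by a Full Dimensional Set}

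Maga \cite{Maga} showed that the three point shapes occurring in a compact subset of $\RR$ of dimension one are dense. Our results bound the set of missing shapes, for all $d$ and $n$.

\begin{theorem}
Let $X\subset\RR^d$ be compact with $\hausdim X=d$. Let $\C$ be the set of $v\in\C^n(\RR^d)$ such that $X^n$ contains no tuple $x+rv$ with $r>0$. Then $\hausdim\C\le nd-1$. When $d(n-1)\ge2$, equality can occur.
\end{theorem}

\begin{proof}
The set $\C$ is scale invariant and is avoided by $X$. It is Borel, since the tuples with a copy in $X^n$ form a $\sigma$-compact set. If $\hausdim\C>nd-1$, then a compact subset of $\C$ supports a Frostman probability measure of some exponent $s>nd-1$. A bounded part of a slab of width $t$ is covered by $O(t^{1-nd})$ balls of radius $t$, so $\omega_\sigma(t)=O(t^{s+1-nd})$. This contradicts Theorem \ref{thm:power}.

If $d(n-1)\ge2$, some hyperplane meets $\C^n(\RR^d)$, and the intersection has dimension $nd-1$. By Theorem \ref{thm:yavicoli}, a compact set of dimension $d$ avoids this intersection.
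\end{proof}

\section{Future Work}\label{sec:future}

Our proofs show that a threshold exists, but they do not locate it. The value of $\varepsilon$ in Theorem \ref{thm:power} is effective and very small, and it is far from the lower bounds for the threshold given by \cite{Mathe,FP,DPZ}. Even for four points on the line with a given cross ratio, we do not know the exact threshold.

For rough configurations, we also leave open an exact description of those whose threshold in Hausdorff dimension is below $d$. Theorem \ref{thm:sharp} shows that a condition on the decay of the concentration function alone cannot improve on Theorem \ref{thm:power}. Its example relies on good rational approximation of the shapes, which suggests that a full description must involve their Diophantine properties.

\end{document}
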